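\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=2.3cm,right=2.3cm,top=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\vp{\varphi}
\def\dvp{\dot\varphi}
\def\n{\boldsymbol{n}}
\def\uu{\boldsymbol{u}}
\def\vv{\boldsymbol{v}}
\def\Hs{\mathbf{H}_\sigma}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\dd{\,\mathrm{d}}
\def\dv{\mathrm{div}\,}
\def\tE{\widetilde{E}}
\def\tmu{\widetilde{\mu}}

\begin{document}

\title[The Hele-Shaw-Cahn-Hilliard system]{A short proof of well-posedness\\ for the Hele-Shaw-Cahn-Hilliard system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Cahn-Hilliard equation with logarithmic potential, coupled to a Darcy law whose viscosity depends on the concentration. {\it Giorgini (J. Math. Fluid Mech. \textbf{22} (2020))} proved that this system has a unique global strong solution in dimension two. We give a short, self-contained proof of his theorem. Once the velocity is eliminated, the system is a gradient flow, and Wente's inequality shows that its metric depends on the concentration in a Lipschitz way. The global estimate then follows from a single test of the implicit Euler scheme, with no logarithmic loss and no regularization of the potential or of the data. The method also recovers his three-dimensional results, and it gives uniqueness of weak solutions in dimension two without his regularity criterion.
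\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^d$, $d=2,3$, be a smooth bounded domain with outer normal $\n$. The Hele-Shaw-Cahn-Hilliard (HSCH) system for a velocity $\uu$, a pressure $p$, a concentration difference $\vp$ and a chemical potential $\mu$ is
\begin{equation}\label{HSCH}
\begin{cases}
\nu(\vp)\uu+\nabla p=\mu\nabla\vp,\\
\dv\uu=0,\\
\partial_t\vp+\uu\cdot\nabla\vp=\Delta\mu,\\
\mu=-\Delta\vp+\Psi'(\vp),
\end{cases}
\quad\text{in }\Omega\times(0,T),
\end{equation}
together with
\begin{equation}\label{BC}
\uu\cdot\n=\partial_{\n}\mu=\partial_{\n}\vp=0\ \text{ on }\partial\Omega\times(0,T),\qquad \vp(\cdot,0)=\vp_0\ \text{ in }\Omega.
\end{equation}
The viscosity $\nu$ is a positive function. The free energy and the model example of its density are
$$
E(\vp)=\int_\Omega\frac12|\nabla\vp|^2+\Psi(\vp)\dd x,\qquad
\Psi(s)=\frac\theta2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big]-\frac{\theta_0}{2}s^2 .
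$$

\subsection{Physical Background}
System \eqref{HSCH} was derived in \cite{LLG,DGL} for two fluids in the thin layer between two plates, where inertia is negligible. The pure fluids correspond to $\vp=\pm1$, and the singularity of $\Psi'$ confines $\vp$ between these values. The function $\nu$ is constant only if the two fluids are equally viscous. Diffusion and friction dissipate the free energy at the rate
\begin{equation}\label{Hdef}
H=\int_\Omega|\nabla\mu|^2+\nu(\vp)|\uu|^2\dd x .
\end{equation}

\subsection{Summary of Previous Results}
For a polynomial potential and periodic boundary conditions, strong solutions were studied in \cite{WZ,WW}. The logarithmic potential was treated in \cite{GGW} for constant viscosity, and by Giorgini \cite{G} for variable viscosity. The central result of \cite{G}, Theorem 5.1 there, is the global well-posedness of strong solutions for $d=2$. That paper also proves a uniqueness criterion for weak solutions for $d=2$ (Theorem 4.1), and local and small-data results for $d=3$ (Theorem 6.1).

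The proof of \cite[Theorem 5.1]{G} regularizes both the potential and the initial datum, and takes its approximate solutions from an adaptation of \cite{WZ,WW} to bounded domains. It then differentiates \eqref{Hdef} in time. Estimates for the vorticity and for $\mu$ in $H^2(\Omega)$, combined with the Br\'ezis-Gallouet-Wainger inequality, lead to $H'\le C+CH^2\log(\mathrm{e}+H)$. Later extensions, to mass sources \cite{ACGW} and to a Darcy-Forchheimer model with surfactant \cite{GOW}, use similar tools. Uniqueness of weak solutions for $d=2$ is listed as open in \cite{G} and \cite{ACGW}.

We also borrow from two other lines of work. In the numerical analysis of the constant viscosity problem, the velocity is eliminated so that each time step becomes a minimization involving a symmetric coercive operator \cite{Wise,CFLWW}. For the Cahn-Hilliard equation with variable mobility and no flow, Barrett and Blowey \cite{BB} compared solutions in a dual norm that depends on the solution. With this norm, Conti, Galimberti, Gatti and Giorgini \cite{CGGG} proved uniqueness of weak solutions for $d=2$. They also obtained time-uniform bounds from elliptic regularity, and they anticipated applications to Hele-Shaw models.

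\subsection{Main Results}
Our main purpose is a simpler proof of
\begin{itemize}
\item global well-posedness of strong solutions in dimension two (Theorem \ref{main}).
\end{itemize}
This is the whole of \cite[Theorem 5.1]{G}, under slightly weaker assumptions. With little extra work we also obtain
\begin{itemize}
\item unconditional uniqueness of weak solutions in dimension two (Theorem \ref{weak}), which contains \cite[Theorem 4.1]{G};
\item the three-dimensional results of \cite[Theorem 6.1]{G} (Theorem \ref{three}).
\end{itemize}
The result of \cite{G} on polynomial potentials is not discussed here.

We write the system as $\partial_t\vp+L_\vp\mu=0$, where $L_\vp$ is associated with a symmetric form $a_\vp$ equivalent to the Dirichlet form. As in \cite{G}, the quantity to be bounded is $H=a_\vp(\mu,\mu)$. The only difficult term in $H'$ comes from the dependence of $a_\vp$ on $\vp$. The obvious bound for it is $C\|\partial_t\vp\|_{L^\infty}H$, and this just fails because $H^1(\Omega)\not\subset L^\infty(\Omega)$. The new observation is that, by Darcy's law, this term is a sum of div-curl products, even when $\nu$ is not constant. Wente's inequality therefore takes the place of the missing embedding (Lemma \ref{key}), and gives
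$$
H'\le C(H+H^2).
$$
Since $H$ is integrable in time, it is bounded.

This argument uses no derivative of $\uu$ and only one derivative of $\mu$. It can therefore be run directly on a minimizing movement scheme with the singular potential. The double approximation, the existence theory for regular potentials, the time differentiation of Darcy's law, the vorticity equation, and the logarithmic interpolation and Gronwall inequalities are no longer needed.

\medskip
\textbf{Plan of the paper.} Sections \ref{S2} and \ref{S3} contain the tools, and Section \ref{S4} proves the main theorem. The two further results are proved in Sections \ref{S5} and \ref{S6}, on which the main theorem does not depend. Section \ref{S7} offers some comments. Appendix \ref{App} proves the known facts on the singular potential that we use.

\section{Mathematical Setting}\label{S2}

\subsection{Function spaces}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$, $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\overline f$ for the mean of $f$. The same symbols are used for vector fields. Let $V=H^1(\Omega)$, and let $V_0\subset V$ and $V_0'\subset V'$ be the subspaces of elements with zero mean. The norm of $V_0'$ is $\|f\|_*=\sup\{\langle f,v\rangle:\|\nabla v\|\le1\}$.

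The space $\Hs$ consists of the $L^2$ fields with $\dv\vv=0$ and $\vv\cdot\n=0$. Divergence-free fields of class $C_c^\infty(\Omega)$ are dense in it, and its orthogonal complement is $\nabla V$ \cite[Chapter I]{Temam}.

\subsection{Interpolation and product inequalities}
For $z\in V_0$ we have $\|z\|^2\le\|z\|_*\|\nabla z\|$. If $d=2$, we use the classical inequalities of Ladyzhenskaya and Trudinger \cite{Tr},
\begin{equation}\label{LT}
\|f\|_4^2\le C\|f\|\|f\|_V,\qquad \|f\|_q\le C\sqrt q\,\|f\|_V\quad(1\le q<\infty),
\end{equation}
where $C$ is independent of $q$. In particular,
\begin{equation}\label{L4}
\|z\|_4\le C\|z\|_*^{1/4}\|\nabla z\|^{3/4},\qquad z\in V_0,\ d=2.
\end{equation}
The next lemma is Wente's inequality \cite{Wente}; see also \cite{CLMS}. The idea of proving it by Fourier transform goes back to Tartar \cite{Tartar}.

\begin{lemma}\label{wente}
Let $d=2$, $\vv\in\Hs$, $f\in V$ and $g\in V\cap L^\infty(\Omega)$. Then
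$$
\Big|\int_\Omega g\,\vv\cdot\nabla f\dd x\Big|\le C\|\vv\|\|\nabla f\|\|\nabla g\|.
$$
\end{lemma}

\begin{proof}
By density we may take $\vv\in C_c^\infty(\Omega)$. Adding constants to $f$ and $g$ does not change the integral. After subtracting the means, extending and approximating, it therefore suffices to prove the inequality on $\mathbb{R}^2$ for $f,g\in C_c^\infty(\mathbb{R}^2)$. Up to a constant factor, the integral equals
$$
\iint\big(\hat\vv(-\xi-\eta)\cdot\xi\big)\hat f(\xi)\hat g(\eta)\dd\xi\dd\eta .
$$
Since $\hat\vv(-\xi-\eta)\cdot(\xi+\eta)=0$, the modulus of the first factor is at most $|\hat\vv(-\xi-\eta)|\min\{|\xi|,|\eta|\}$. By the Cauchy-Schwarz inequality, the region $|\xi|\le|\eta|$ contributes at most
$$
\Big(\iint|\hat\vv(-\xi-\eta)|^2|\xi|^2|\hat f(\xi)|^2\dd\xi\dd\eta\Big)^{\frac12}
\Big(\iint_{|\xi|\le|\eta|}|\hat g(\eta)|^2\dd\xi\dd\eta\Big)^{\frac12}
=C\|\vv\|\|\nabla f\|\|\nabla g\|,
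$$
because the disc $\{|\xi|\le|\eta|\}$ has area $\pi|\eta|^2$. The other region is symmetric.
\end{proof}

\subsection{The Neumann problem for the Laplace operator}
Suppose that $w\in V$ satisfies $(\nabla w,\nabla v)=(f,v)$ for all $v\in V$, with $f\in W^{k,q}(\Omega)$, $k\ge0$ and $2\le q<\infty$. Classical regularity theory gives $\partial_{\n}w=0$ and
\begin{equation}\label{N}
\|w-\overline w\|_{W^{k+2,q}}\le C\|f\|_{W^{k,q}}.
\end{equation}

\noindent\textbf{Notation.} Constants $C$ depend only on $\Omega$, $\nu$ and $\Psi$, unless we say otherwise.

\section{Assumptions and Gradient Flow Formulation}\label{S3}

We use the following hypotheses. Each is implied by the hypothesis with the same name in \cite{G}, and the logarithmic potential satisfies (A2) and (A3).
\begin{itemize}
\item[(A1)] $\nu\in C^2(\mathbb{R})$ and $0<\nu_*\le\nu\le\nu^*$.
\item[(A2)] $\Psi(s)=F(s)-\frac{\theta_0}2s^2$, where $\theta_0>0$, $F\in C([-1,1])\cap C^2(-1,1)$, $F''>0$, $F(0)=F'(0)=0$, and $F'(s)\to\pm\infty$ as $s\to\pm1$.
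\item[(A3)] $F''(s)\le C\mathrm{e}^{C|F'(s)|}$ for $|s|<1$.
\end{itemize}
Assumptions (A1) and (A2) are in force throughout.

\subsection{The chemical potential}
Set $\K=\{\vp\in V:|\vp|\le1\}$, $\K_m=\{\vp\in\K:\overline\vp=m\}$ and
$$
\D=\{\vp\in H^2(\Omega):\ \partial_{\n}\vp=0,\ |\vp|<1\text{ a.e.},\ -\Delta\vp+F'(\vp)\in V\}.
$$
To $\vp\in\D$ we associate $\mu=-\Delta\vp+\Psi'(\vp)$ and $\tmu=\mu+\theta_0\vp$, which carry the same indices as $\vp$. If $\vp_1,\vp_2\in\D$ have the same mean and $z=\vp_1-\vp_2$, the monotonicity of $F'$ gives
\begin{equation}\label{mono}
2(z,\mu_1-\mu_2)\ge2\|\nabla z\|^2-2\theta_0\|z\|^2\ge\|\nabla z\|^2-C\|z\|_*^2 .
\end{equation}
Let $E_0(\vp)=\int_\Omega\frac12|\nabla\vp|^2+F(\vp)\dd x$ be the convex part of the energy. The following facts are known \cite{AW,GGW,MZ}. They are proved in Appendix \ref{App} for completeness.

\begin{lemma}\label{ell}
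Let $|m|<1$.
\begin{itemize}
\item[(i)] If $g\in V$ and $\vp$ minimizes $E_0-(g,\cdot)$ on $\K_m$, then $\vp\in\D$ and $\tmu-g$ is constant.
\item[(ii)] If $\vp\in\D\cap\K_m$ and $2\le q<\infty$, then
$$
\|\Delta\vp\|^2\le\|\nabla\vp\|\|\nabla\tmu\|,\qquad \|F'(\vp)\|_q\le\|\tmu\|_q,\qquad \|\mu\|_V\le C_m(1+\|\nabla\mu\|),
$$
where $C_m$ depends on a lower bound for $1-|m|$.
\end{itemize}
\end{lemma}

By the second inequality and Chebyshev's inequality, $1-|m|$ is bounded below in terms of $\|\tmu\|$. Hence any dependence on $\overline\vp_0$ below is a dependence on $\|\tmu_0\|$. By the first inequality, \eqref{LT} and \eqref{N},
\begin{equation}\label{lambda}
\|\nabla\vp\|_4^4\le C_R(1+\|\nabla\mu\|)\qquad\text{if } d=2,\ \vp\in\D,\ \|\nabla\vp\|\le R.
\end{equation}

\subsection{Elimination of the velocity}
For $\vp\in\K$ and $f\in V$, the Lax-Milgram lemma gives a unique $U_\vp f\in\Hs$ such that
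\begin{equation}\label{U}
(\nu(\vp)U_\vp f,\vv)=-(\vp\nabla f,\vv)\qquad\forall\,\vv\in\Hs .
\end{equation}
Equivalently, there is $\pi\in V$ with
\begin{equation}\label{darcy}
\nu(\vp)U_\vp f+\nabla\pi=-\vp\nabla f,\qquad\text{and then}\qquad\|U_\vp f\|+\|\nabla\pi\|\le C\|\nabla f\|.
\end{equation}
We put $X_\vp f=(\nabla f,U_\vp f)$, a field with values in $\mathbb{R}^{2d}$. Define $L_\vp:V\to V_0'$ by
$$
\langle L_\vp f,g\rangle=a_\vp(f,g):=(\nabla f-\vp\,U_\vp f,\nabla g)=(\nabla f,\nabla g)+(\nu(\vp)U_\vp f,U_\vp g).
$$
The form $a_\vp$ is symmetric, $L_\vp$ is an isomorphism from $V_0$ onto $V_0'$, and
\begin{equation}\label{equiv}
\|\nabla f\|^2\le a_\vp(f,f)\le\|L_\vp f\|_*^2\le C\|\nabla f\|^2 .
\end{equation}
Since $\mu\nabla\vp=\nabla(\mu\vp)-\vp\nabla\mu$, the weak form of the first three equations of \eqref{HSCH}, with the boundary conditions on $\uu$ and $\mu$, is
\begin{equation}\label{GF}
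\uu=U_\vp\mu,\qquad\partial_t\vp+L_\vp\mu=0 .
\end{equation}
The following lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $\vp,\psi\in\K_m$ and $f,g\in V$. Set $z=\vp-\psi$, $\uu=U_\vp f$ and $\vv=U_\psi g$. Then
\begin{equation}\label{id}
(a_\vp-a_\psi)(f,g)=-\int_\Omega z\,\uu\cdot\nabla g+z\,\vv\cdot\nabla f+\big(\nu(\vp)-\nu(\psi)\big)\uu\cdot\vv\dd x .
\end{equation}
If $d=2$, then
\begin{equation}\label{lip}
|(a_\vp-a_\psi)(f,g)|\le C\big(\|\nabla z\|+\|\nabla\vp\|_4^4\|z\|_*\big)\|\nabla f\|\|\nabla g\|.
\end{equation}
\end{lemma}

\begin{proof}
By the symmetry of $a_\psi$, the left-hand side of \eqref{id} equals $(\psi\vv,\nabla f)-(\vp\uu,\nabla g)$. So does the right-hand side, because \eqref{U} gives $(\nu(\vp)\uu,\vv)=-(\vp\vv,\nabla f)$ and $(\nu(\psi)\vv,\uu)=-(\psi\uu,\nabla g)$.

Now let $\rho=(\nu(\vp)-\nu(\psi))/\nu(\vp)$. Darcy's law \eqref{darcy} yields
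$$
\big(\nu(\vp)-\nu(\psi)\big)\uu\cdot\vv=-\rho\,\vv\cdot\nabla\pi-\rho\vp\,\vv\cdot\nabla f .
$$
Thus \eqref{id} is a sum of four integrals of the type in Lemma \ref{wente}, with weights $z$, $z$, $\rho$ and $\rho\vp$. We have $|\rho|\le C|z|$ and
$$
\nu(\vp)\nabla\rho=\nu'(\psi)\nabla z+\big(\nu'(\vp)-\nu'(\psi)-\rho\,\nu'(\vp)\big)\nabla\vp .
$$
Hence the gradient of each weight is bounded pointwise by $C(|\nabla z|+|z||\nabla\vp|)$. Finally, \eqref{L4} and Young's inequality give $\|z\|_4\|\nabla\vp\|_4\le C(\|\nabla z\|+\|\nabla\vp\|_4^4\|z\|_*)$.
\end{proof}

\section{Global Strong Solutions in Two Dimensions}\label{S4}

For $d=2,3$, a \emph{strong solution} on $[0,T]$ is a triplet $(\uu,p,\vp)$ with $\overline p=0$ and $|\vp|<1$ a.e., which satisfies \eqref{HSCH}-\eqref{BC} almost everywhere and has the regularity
\begin{equation}\label{class}
\begin{aligned}
&\uu\in L^\infty(0,T;\Hs\cap V),&&p\in L^\infty(0,T;H^2(\Omega)),\\
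&\vp\in L^\infty(0,T;W^{2,6}(\Omega))\cap H^1(0,T;V),\quad&&\mu\in L^\infty(0,T;V)\cap L^2(0,T;H^3(\Omega)).
\end{aligned}
\end{equation}
The conditions on the initial datum in \cite[Theorem 5.1]{G} amount to $\vp_0\in\D$.

\begin{theorem}\label{main}
Let $d=2$, assume (A1)-(A3), and let $\vp_0\in\D$ and $T>0$. Then \eqref{HSCH}-\eqref{BC} has exactly one strong solution on $[0,T]$. For every $2\le q<\infty$, it satisfies
$$
\vp\in L^\infty(0,T;W^{2,q}(\Omega)),\qquad\Psi''(\vp)\in L^\infty(0,T;L^q(\Omega)),\qquad\mu\in H^1(0,T;V').
$$
The solutions with data $\vp_{01},\vp_{02}\in\D$ obey
\begin{equation}\label{CD}
\|\vp_1(t)-\vp_2(t)\|\le C\|\vp_{01}-\vp_{02}\|,\qquad t\in[0,T],
\end{equation}
where $C$ depends on $T$, $\|\vp_{0i}\|_V$ and $\|\tmu_{0i}\|_V$.
\end{theorem}

\begin{proof}
There are five steps. The dimension matters only at the end of Step 2 and in Step 5, and (A3) is used only in Step 5.

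\smallskip
\textbf{Step 1: Time discretization.}
Fix $h\in(0,1]$ and set $m=\overline\vp_0$, $\vp^0=\vp_0$. Given $\vp^n\in\K_m$, write $a_n=a_{\vp^n}$ and $L_n=L_{\vp^n}$. By the direct method, there is a minimizer $\vp^{n+1}\in\K_m$ of
$$
\vp\mapsto E(\vp)+\frac1{2h}\big(\vp-\vp^n,L_n^{-1}(\vp-\vp^n)\big).
$$
Put $\dvp^{n+1}=(\vp^{n+1}-\vp^n)/h$. The functional is the sum of the convex functional $E_0$ and a quadratic one. Comparing along segments, we see that $\vp^{n+1}$ also minimizes $E_0-(g,\cdot)$ on $\K_m$, where $g=\theta_0\vp^{n+1}-L_n^{-1}\dvp^{n+1}$. By Lemma \ref{ell}(i), $\vp^{n+1}\in\D$ and
\begin{equation}\label{scheme}
\dvp^{n+1}+L_n\mu^{n+1}=0 .
\end{equation}
With the convention $\vp^{-1}=\vp^0$, define for $n\ge0$
$$
H_n=a_{n-1}(\mu^n,\mu^n),\qquad D_n=\|\nabla\dvp^n\|^2,\qquad S_n=(a_n-a_{n-1})(\mu^n,\mu^n).
$$
Then $D_0=S_0=0$. By \eqref{equiv}, $H_n$ is comparable to $\|\nabla\mu^n\|^2$, and also to $\|\dvp^n\|_*^2$ if $n\ge1$. Using $\vp^n$ as a competitor, we find $E(\vp^{n+1})+\frac h2H_{n+1}\le E(\vp^n)$. With $\tE=E-|\Omega|\min\Psi$, it follows that
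\begin{equation}\label{energy}
\|\nabla\vp^N\|^2+h\sum_{n=1}^NH_n\le2\tE(\vp_0)\qquad\forall\,N\ge0.
\end{equation}

\smallskip
\textbf{Step 2: The global estimate.}
Test \eqref{scheme} with $2(\mu^{n+1}-\mu^n)$. Since $a_n$ is symmetric and nonnegative, $2a_n(\mu^{n+1},\mu^{n+1}-\mu^n)\ge H_{n+1}-a_n(\mu^n,\mu^n)$. Therefore
\begin{equation}\label{onestep}
H_{n+1}-H_n+2(\dvp^{n+1},\mu^{n+1}-\mu^n)\le S_n .
\end{equation}
By \eqref{mono}, the third term is at least $hD_{n+1}-ChH_{n+1}$. Summing and using \eqref{energy}, we get
\begin{equation}\label{summed}
H_N+h\sum_{n=1}^ND_n\le H_0+C\tE(\vp_0)+\sum_{n=1}^{N-1}S_n .
\end{equation}
Now we use $d=2$ and let $C$ depend on $\tE(\vp_0)$. By \eqref{lip} and \eqref{lambda},
$$
|S_n|\le Ch\big(D_n^{1/2}+1+H_n\big)H_n\le\frac h2D_n+Ch\big(H_n+H_n^2\big).
$$
We insert this in \eqref{summed} and apply the discrete Gronwall lemma with the weights $ChH_n$, whose sum is bounded by \eqref{energy}. The result is
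\begin{equation}\label{global}
H_N+\frac h2\sum_{n=1}^ND_n\le(H_0+C)\exp\Big(Ch\sum_{n=1}^{N-1}H_n\Big)\le C\big(1+\|\nabla\mu_0\|^2\big).
\end{equation}

\smallskip
\textbf{Step 3: Passage to the limit.}
From now on constants may depend on the norms of the data. For $t\in((n-1)h,nh]$, let
$$
(\vp_h,\psi_h,\mu_h,\uu_h)(t)=(\vp^n,\vp^{n-1},\mu^n,U_{\vp^{n-1}}\mu^n),
$$
and let $\hat\vp_h$ be the piecewise affine interpolant of the $\vp^n$. By \eqref{global} and Lemma \ref{ell}(ii), $\hat\vp_h$ is bounded in $L^\infty(0,T;H^2(\Omega))\cap H^1(0,T;V)$ and $\mu_h$ is bounded in $L^\infty(0,T;V)$. Moreover, $\uu_h$ and $F'(\vp_h)$ are bounded in $L^\infty(0,T;L^2(\Omega))$.

By the Arzel\`a-Ascoli theorem, a subsequence of $\hat\vp_h$ converges in $C([0,T];V)$ to some $\vp$ with $\vp(0)=\vp_0$. The functions $\vp_h$ and $\psi_h$ are within $C\sqrt h$ of $\hat\vp_h$ in $V$, so we may assume that they converge to $\vp$ almost everywhere. By Fatou's lemma, $|\vp|<1$ a.e., and hence $F'(\vp_h)\rightharpoonup F'(\vp)$ in $L^2(\Omega\times(0,T))$. Let $\mu$ and $\uu$ be weak-$*$ limits of $\mu_h$ and $\uu_h$. For $\vv\in\Hs$ and $v\in V$ we have
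$$
(\nu(\psi_h)\uu_h+\psi_h\nabla\mu_h,\vv)=0,\qquad(\partial_t\hat\vp_h,v)+(\nabla\mu_h-\psi_h\uu_h,\nabla v)=0 .
$$
The coefficients converge boundedly almost everywhere. In the limit we obtain \eqref{GF} and $\mu=-\Delta\vp+\Psi'(\vp)$, with $\vp(t)\in\D$ for a.e.\ $t$.

\smallskip
\textbf{Step 4: Regularity.}
By Lemma \ref{ell}(ii), $\|\Delta\vp\|_q\le2\|\tmu\|_q$. So $\vp\in L^\infty(0,T;W^{2,q}(\Omega))$ for all finite $q\geq 2$ with $V\subset L^q(\Omega)$. In particular $\nabla\vp$ is bounded, and multiplication by $\nabla\vp$ is bounded on $V$, uniformly in time.

By \eqref{darcy}, the first equation of \eqref{HSCH} holds with $p=\pi+\mu\vp$, normalized to have zero mean. Set $P=p-\overline\mu\vp$ and $\boldsymbol f=(\mu-\overline\mu)\nabla\vp$. Then $\nu(\vp)\uu+\nabla P=\boldsymbol f$, with $\boldsymbol f\cdot\n=0$ and $\|\boldsymbol f\|_V\le C\|\nabla\mu\|$. Testing with gradients, we see that $P$ solves
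$$
\Delta P=\dv\boldsymbol f-\nu'(\vp)\nabla\vp\cdot\uu,\qquad\partial_{\n}P=0 .
$$
Thus $\|\nabla P\|_V\le C\|\nabla\mu\|$ by \eqref{N}. From $\uu=(\boldsymbol f-\nabla P)/\nu(\vp)$, and from \eqref{N} applied to $\Delta\mu=\partial_t\vp+\uu\cdot\nabla\vp$, we get
\begin{equation}\label{reg}
\|\uu\|_V\le C\|\nabla\mu\|,\qquad\|\mu-\overline\mu\|_{H^3}\le C\big(\|\nabla\partial_t\vp\|+\|\nabla\mu\|\big).
\end{equation}
Hence $(\uu,p,\vp)$ is a strong solution.

\smallskip
\textbf{Step 5: Uniqueness and continuous dependence.}
This step follows \cite{G}. For any strong solution, Lemma \ref{ell}(ii) and \eqref{LT} give $\|F'(\vp)\|_k\le C\sqrt k$ for all $k\ge1$, with $C$ depending on the norm of $\tmu$ in $L^\infty(0,T;V)$. Summing the exponential series, we find that $\int_\Omega\mathrm{e}^{c|F'(\vp)|}\dd x$ is bounded in time for every $c>0$. By (A3), $\Psi''(\vp)\in L^\infty(0,T;L^q(\Omega))$ for all $q<\infty$. Since $F'$ is monotone, (A3) also gives
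$$
|\Psi'(a)-\Psi'(b)|\le C\big(\mathrm{e}^{C|F'(a)|}+\mathrm{e}^{C|F'(b)|}\big)|a-b| .
$$
By H\"older's inequality, any two strong solutions therefore satisfy, for a.e.\ $s$ and $t$,
\begin{equation}\label{Psilip}
\|\Psi'(\vp_1(t))-\Psi'(\vp_2(s))\|\le C\|\vp_1(t)-\vp_2(s)\|_V .
\end{equation}
Taking $\vp_1=\vp_2=\vp$, we get $\|\mu(t)-\mu(s)\|_{V'}\le C\|\vp(t)-\vp(s)\|_V$. Hence $\mu\in H^1(0,T;V')$.

Now set $z=\vp_1-\vp_2$, $\uu=\uu_1-\uu_2$ and $r=\Psi'(\vp_1)-\Psi'(\vp_2)$. Then
$$
\nu(\vp_1)\uu+\nabla(p_1-p_2)=(r-\Delta z)\nabla\vp_1+\mu_2\nabla z-\big(\nu(\vp_1)-\nu(\vp_2)\big)\uu_2 .
$$
Testing with $\uu$ and using \eqref{class} and \eqref{Psilip}, we obtain $\|\uu\|\le C\|z\|_{H^2}$. Next we test the equation $\partial_tz+\uu_1\cdot\nabla z+\uu\cdot\nabla\vp_2=\Delta(\mu_1-\mu_2)$ with $z$:
$$
\frac12\frac{\mathrm d}{\mathrm dt}\|z\|^2+\|\Delta z\|^2=(r,\Delta z)-(\uu\cdot\nabla\vp_2,z)\le C\|z\|_V\|z\|_{H^2}\le\|\Delta z\|^2+C\|z\|^2 .
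$$
The last inequality uses \eqref{N} and $\|\nabla z\|^2\le\|z\|\|\Delta z\|$. Gronwall's lemma gives \eqref{CD}, and so uniqueness. Both solutions are then the ones constructed above, so the constant depends only on $T$ and on the stated norms of the data.
\end{proof}

\section{Uniqueness of Weak Solutions in Two Dimensions}\label{S5}

By a \emph{weak solution} we mean a function $\vp\in L^\infty(0,T;V)\cap H^1(0,T;V')$ such that $\vp(t)\in\D$ for a.e.\ $t$, $\mu\in L^2(0,T;V)$, and \eqref{GF} holds. This includes the weak solutions of \cite{G}. There, the next theorem is proved under the additional assumption that $\vp_1\in L^\infty(0,T;W^{1,r}(\Omega))$ for some $r>2$.

\begin{theorem}\label{weak}
Let $d=2$ and assume (A1)-(A2). Any two weak solutions with the same mean satisfy
$$
\|\vp_1(t)-\vp_2(t)\|_*\le C\|\vp_1(0)-\vp_2(0)\|_*,\qquad t\in[0,T],
$$
where $C$ depends on $T$, $E(\vp_1(0))$ and the norms of $\nabla\mu_1,\nabla\mu_2$ in $L^2(\Omega\times(0,T))$.
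\end{theorem}

We apply the method of \cite{BB,CGGG} to the nonlocal operator $L_\vp$. The next two lemmas hold for $d=2,3$.

\begin{lemma}\label{Lreg}
Let $\vp\in\K\cap W^{1,\infty}(\Omega)$ and $q\in\{2,4\}$. If $L_\vp w=z\in L^q(\Omega)$, then $X=X_\vp w$ belongs to $W^{1,q}(\Omega)$ and
$$
\|X\|_{W^{1,q}}\le C\big(\|z\|_q+\big\||X||\nabla\vp|\big\|_q\big).
$$
In particular, $\|X\|_V\le C(1+\|\nabla\vp\|_\infty)\|z\|$.
\end{lemma}

\begin{proof}
Write $\vv=U_\vp w=-(\nabla\pi+\vp\nabla w)/\nu(\vp)$. Then $w$ and $\pi$ solve the homogeneous Neumann problems
$$
-\Delta w=z-\vv\cdot\nabla\vp,\qquad-\Delta\pi=(\nu'(\vp)\vv+\nabla w)\cdot\nabla\vp+\vp\Delta w .
$$
Apply \eqref{N} to $w$ and then to $\pi$, and differentiate the formula for $\vv$. The case $q=2$ shows that $X\in L^4(\Omega)$, so the right-hand side is finite for $q=4$ as well. The last claim follows from $\|X\|\le C\|z\|_*$.
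\end{proof}

\begin{lemma}\label{diff}
Let $\vp_1$ be a strong solution and $\vp_2$ a weak solution with the same mean. Set
$$
z=\vp_1-\vp_2,\quad w=L_{\vp_1}^{-1}z,\quad\vv=U_{\vp_1}w,\quad X=X_{\vp_1}w,\quad Q=2\vv\cdot\nabla w+\nu'(\vp_1)|\vv|^2 .
$$
Then $y=(z,w)$ is comparable to $\|z\|_*^2$ and to $\|X\|^2$. It is absolutely continuous, and
\begin{equation}\label{y}
y'+\|\nabla z\|^2\le Cy+2|(a_{\vp_1}-a_{\vp_2})(\mu_2,w)|+|(\partial_t\vp_1,Q)| .
\end{equation}
\end{lemma}

\begin{proof}
Comparability follows from \eqref{equiv}. Since $\vp_1\in C([0,T];L^\infty(\Omega))$ and $z\in C([0,T];V_0')$, the field $X$ is continuous in time with values in $L^2(\Omega)$. It is bounded in $V$ by Lemma \ref{Lreg}, so it is also continuous with values in $L^4(\Omega)$. By symmetry,
$$
y(t)-y(s)=\big(z(t)-z(s),w(t)+w(s)\big)-(a_{\vp_1(t)}-a_{\vp_1(s)})\big(w(t),w(s)\big).
$$
By \eqref{id}, the modulus of this is at most $C\|z(t)-z(s)\|_*+C\|\vp_1(t)-\vp_1(s)\|$, with $C$ depending on $\vp_1$. Thus $y$ is absolutely continuous. Dividing by $t-s$, using \eqref{id} again and letting $s\to t$, we get $y'=2\langle\partial_tz,w\rangle+(\partial_t\vp_1,Q)$ a.e. Finally, \eqref{GF} gives
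$$
\langle\partial_tz,w\rangle=-(z,\mu_1-\mu_2)-(a_{\vp_1}-a_{\vp_2})(\mu_2,w),
$$
and \eqref{y} follows from \eqref{mono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Suppose first that $\vp_1$ is a strong solution. Put $\lambda=\|\nabla\vp_1\|_4^4$ and $B=\|z\|_4+\lambda^{1/4}\|X\|_\infty$. Lemma \ref{Lreg} gives $\|X\|_{W^{1,4}}\le CB$. The Gagliardo-Nirenberg inequality $\|X\|_\infty\le C\|X\|^{1/3}\|X\|_{W^{1,4}}^{2/3}$ then yields
$$
\|X\|_\infty\le C\|z\|_*^{1/3}B^{2/3},\qquad\|X\|_4\le C\|z\|_*^{2/3}B^{1/3}.
$$
We insert the first bound in the definition of $B$ and use Young's inequality, which gives $B\le C(\|z\|_4+\lambda^{3/4}\|z\|_*)$. Since $|\nabla Q|\le C|X|(|\nabla X|+|X||\nabla\vp_1|)$, we infer from \eqref{L4} that
$$
\|\nabla Q\|\le C\|X\|_4B\le C\|z\|_*^{2/3}B^{4/3}\le C\big(\|\nabla z\|+\lambda\|z\|_*\big)\|z\|_* .
$$
Moreover, $\|\partial_t\vp_1\|_*\le C\|\nabla\mu_1\|$. Together with \eqref{lip}, this bounds the last two terms of \eqref{y} by
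$$
C\big(\|\nabla\mu_1\|+\|\nabla\mu_2\|\big)\big(\|\nabla z\|+\lambda\|z\|_*\big)\|z\|_* .
$$
By \eqref{lambda} and Young's inequality,
\begin{equation}\label{gron}
y'\le C\big(1+\|\nabla\mu_1\|^2+\|\nabla\mu_2\|^2\big)y,
\end{equation}
where $C$ depends only on $\sup_t\|\nabla\vp_1\|$.

Now let $\vp_1$ be a weak solution. One step of the scheme \eqref{scheme}, started at $\vp_1(0)\in\K_m$, gives $\zeta_0^h\in\D\cap\K_m$ with $E(\zeta^h_0)\le E(\vp_1(0))$ and $\|\zeta_0^h-\vp_1(0)\|_*^2\le Ch$. Steps 1-4 of Section \ref{S4} provide a strong solution $\zeta^h$ with this datum. By \eqref{energy}, the norms of $\zeta^h$ that enter \eqref{gron} are bounded independently of $h$. Gronwall's lemma yields
$$
\|\zeta^h(t)-\vp_i(t)\|_*\le C\|\zeta_0^h-\vp_i(0)\|_*,\qquad i=1,2 .
$$
Add these two inequalities and let $h\to0$.
\end{proof}

\section{Strong Solutions in Three Dimensions}\label{S6}

\begin{theorem}\label{three}
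Let $d=3$, assume (A1)-(A2), and let $\vp_0\in\D$. There is at most one strong solution on any interval $[0,T]$. Moreover:
\begin{itemize}
\item If $\|\vp_0\|_V\le R_1$ and $\|\tmu_0\|_V\le R_2$, a strong solution exists on $[0,T_0]$, where $T_0=T_0(R_1,R_2)>0$.
\item There are $\eta_1,\eta_2,\gamma,\delta_0>0$, depending only on $\Omega$, $\nu$ and $\Psi$, with the following property. If $\tE(\vp_0)\le\eta_1$ and $\|\nabla\mu_0\|\le\eta_2$, the solution is global and the $L^\infty$ bounds in \eqref{class} hold on $(0,\infty)$. In addition, $\partial_t\vp\in L^2(0,\infty;V)$, $\mu-\overline\mu\in L^2(0,\infty;H^3(\Omega))$, and
\begin{equation}\label{decay}
\|\nabla\mu(t)\|+\|\uu(t)\|\le C\mathrm{e}^{-\gamma t/2},\qquad\|\vp(t)\|_\infty\le1-\delta_0,\qquad\forall\,t\ge0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem 6.1]{G}, square integrability on $(0,\infty)$ is stated for $\vp$ and $\mu$ themselves. Constant solutions show that it has to be understood as above. The exponent in \eqref{decay} is printed there without the minus sign.
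\end{remark}

\begin{proof}
\textbf{First part: Local existence.}
Step 1 of Section \ref{S4} and the inequalities \eqref{onestep}, \eqref{summed} remain valid. Suppose that $H_n\le M$ for all $n<N$. By Lemma \ref{ell}(ii) with $q=6$ and \eqref{N}, $\|\nabla\vp^n\|_\infty\le C_M$ for these $n$, where $C_M$ depends on $M$ and on a lower bound for $1-|m|$. We use \eqref{id}, and we apply Lemma \ref{Lreg} to \eqref{scheme}. For $1\le n<N$, this gives
\begin{equation}\label{S3d}
|S_n|\le Ch\|\dvp^n\|_4\|X_{\vp^n}\mu^n\|\|X_{\vp^{n-1}}\mu^n\|_4\le C_MhD_n^{1/2}H_n^{1/2}\|\dvp^n\| .
\end{equation}
Since $\|\dvp^n\|\le C(H_nD_n)^{1/4}$, Young's inequality and \eqref{summed} yield
\begin{equation}\label{sum3}
H_N+\frac h2\sum_{n=1}^ND_n\le H_0+C\tE(\vp_0)+C_Mh\sum_{n=1}^{N-1}H_n^3 .
\end{equation}
Choose $M=M(R_1,R_2)\ge H_0+C\tE(\vp_0)+1$ and $T_0=(2C_MM^3)^{-1}$. By induction on $N$, the left-hand side of \eqref{sum3} is at most $M$ whenever $Nh\le2T_0$. Steps 3 and 4 now give a strong solution on $[0,T_0]$.

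\smallskip
\textbf{Second part: Uniqueness.}
Apply Lemma \ref{diff} to two strong solutions with the same datum. By Lemma \ref{Lreg}, $\|X\|_4\le C\|z\|$. By \eqref{id}, the last two terms of \eqref{y} are at most
$$
C\big(\|z\|_4\|X_{\vp_2}\mu_2\|_4+\|\partial_t\vp_1\|_4\|X\|_4\big)\|X\|\le\|\nabla z\|^2+C\big(\|\mu_2\|_{H^2}^2+\|\uu_2\|_V^2+\|\partial_t\vp_1\|_V^2\big)y .
$$
The coefficient of $y$ is integrable by \eqref{class}, so $y\equiv0$.

\smallskip
\textbf{Third part: Small data.}
Let $\kappa>0$ be such that $\kappa\|z\|^2\le\|\nabla z\|^2$ on $V_0$. By (A2), the minimum points of $\Psi$ form a compact subset of $(-1,1)$, on which $\Psi''\ge0$. Fix a compact neighbourhood $J\subset(-1,1)$ of this set on which $\Psi''\ge-\kappa/2$.

Let $\eta_1,\eta_2\le1$. By Lemma \ref{ell}(ii) and \eqref{energy}, whenever $\|\nabla\mu^n\|\le1$ we have
$$
\|\vp^n-m\|_\infty\le C\|\Delta\vp^n\|\le C_0\eta_1^{1/4}.
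$$
This applies to $n=0$, and $\vp_0$ takes some value $s$ with $\Psi(s)\le\min\Psi+\eta_1/|\Omega|$. So for small $\eta_1$, the interval $I=[m-C_0\eta_1^{1/4},m+C_0\eta_1^{1/4}]$ is contained in $J$. In particular $m\in J$, and the constants no longer depend on $m$.

Take $M=1$ in \eqref{sum3} and use \eqref{energy}. By induction, the left-hand side of \eqref{sum3} is at most $\varepsilon:=C(\eta_1+\eta_2^2)$ for all $N$, provided that $\varepsilon\le1$. Hence every $\vp^n$ takes its values in $I$. Steps 3 and 4 give a global strong solution with values in $I$ and with time-uniform bounds. Its integrability on $(0,\infty)$ follows from \eqref{energy}, \eqref{sum3} and \eqref{reg}.

It remains to prove the decay. As $\Psi''\ge-\kappa/2$ on $I$, the third term of \eqref{onestep} is at least $hD_{n+1}$. By \eqref{S3d}, $|S_n|\le C\sqrt\varepsilon\,hD_n\le\frac h2D_n$ for small $\varepsilon$. Thus $G_n=H_n+\frac h2D_n$ satisfies
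$$
G_{n+1}+\tfrac h2D_{n+1}\le G_n .
$$
Since $H_{n+1}\le\|\dvp^{n+1}\|_*^2\le CD_{n+1}$, we have $2\gamma G_{n+1}\le D_{n+1}$ for some $\gamma>0$. Therefore $H_n\le(1+\gamma h)^{-n}H_0$, and letting $h\to0$ gives \eqref{decay} for a.e.\ $t$. Finally, $\vp$ is continuous in $V$ and takes its values in $I$. So $\mu$ is continuous in $V'$, hence weakly continuous in $V$, and \eqref{decay} holds for every $t$.
\end{proof}

\section{Concluding Remarks}\label{S7}

In dimension two, the global bound rests only on the energy inequality, the monotonicity \eqref{mono}, the elementary estimate \eqref{lambda} and Lemma \ref{key}. The resulting estimate \eqref{global} is uniform in time and, at fixed energy, linear in $\|\nabla\mu_0\|^2$. By Steps 1-4 and Theorem \ref{weak}, existence and uniqueness of strong solutions hold without (A3). That assumption serves only for the integrability of $\Psi''(\vp)$, the time regularity of $\mu$, and \eqref{CD}. Lemma \ref{wente} is specific to the plane, and the method gives no information on global regularity for large data in dimension three.

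\appendix
\section{The Neumann Problem with Singular Potential}\label{App}

We prove Lemma \ref{ell}. For $k\ge2$, let $T_k$ be the truncation at the levels $\pm(1-\frac1k)$, and put $\beta_k=F'\circ T_k$. This function is Lipschitz and nondecreasing, $\beta_k(0)=0$, and $|\beta_k|$ increases to $|F'|$. We set $F'(\pm1)=\pm\infty$.

\begin{proof}[Proof of (i)]
The infimum of $E_0-(g,\cdot)$ over $\K_s$ is a finite convex function of $s\in[-1,1]$, so it has a subgradient at $m$. Hence there is a constant $c$ such that $\vp$ minimizes $E_0-(f,\cdot)$ on the whole of $\K$, where $f=g+c$.

For small $\varepsilon>0$, the map $s\mapsto s-\varepsilon\beta_k(s)$ is a nondecreasing contraction that fixes $0$. So $\zeta=\vp-\varepsilon\beta_k(\vp)$ belongs to $\K$, with $|\nabla\zeta|\le|\nabla\vp|$ and $F(\zeta)\le F(\vp)$. Minimality gives $\int_\Omega F(\vp)-F(\zeta)\dd x\le\varepsilon(f,\beta_k(\vp))$. By Fatou's lemma,
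$$
\|\beta_k(\vp)\|^2\le\int_\Omega F'(\vp)\beta_k(\vp)\dd x\le(f,\beta_k(\vp)).
$$
Letting $k\to\infty$, we obtain $|\vp|<1$ a.e.\ and $F'(\vp)\in L^2(\Omega)$. Differentiating along segments, by monotone convergence, we then find
$$
(\nabla\vp,\nabla(\zeta-\vp))+(F'(\vp)-f,\zeta-\vp)\ge0\qquad\forall\,\zeta\in\K .
$$
Given $v\in V$, let $\zeta$ be the truncation of $\vp+\varepsilon v$ at $\pm1$. The first term is at most
$$
\tfrac12\|\nabla\zeta\|^2-\tfrac12\|\nabla\vp\|^2\le\varepsilon(\nabla\vp,\nabla v)+\tfrac{\varepsilon^2}2\|\nabla v\|^2 .
$$
Since $|\vp|<1$ a.e., $(\zeta-\vp)/\varepsilon\to v$ in $L^2(\Omega)$ by dominated convergence. Applying this to $\pm v$, we get $(\nabla\vp,\nabla v)=(f-F'(\vp),v)$. The claim follows from \eqref{N}.
\end{proof}

\begin{proof}[Proof of (ii)]
For every nondecreasing Lipschitz function $G$, integration by parts gives $(-\Delta\vp,G(\vp))\ge0$. Taking $G=\beta_k$ and letting $k\to\infty$, we get $(-\Delta\vp,F'(\vp))\ge0$. Thus $\|\Delta\vp\|^2\le(\tmu,-\Delta\vp)=(\nabla\tmu,\nabla\vp)$, which is the first inequality.

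Taking $G=|\beta_k|^{q-2}\beta_k$, we get $\|\beta_k(\vp)\|_q^q\le(F'(\vp),G(\vp))\le(\tmu,G(\vp))$. H\"older's inequality and the limit $k\to\infty$ give the second inequality.

Finally, $F'(s)(s-m)\ge\frac12(1-|m|)|F'(s)|-C_m$ for $|s|<1$, while
$$
(F'(\vp),\vp-m)\le(\mu-\overline\mu,\vp-m)+\theta_0(\vp,\vp-m)\le C(1+\|\nabla\mu\|).
$$
This bounds $\overline\mu=\overline{F'(\vp)}-\theta_0m$, and the third inequality follows from Poincar\'e's inequality.
\end{proof}

\end{document}
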